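# Permutation Capacity Region of Arbitrary Discrete Memoryless Multiple-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Makur determined the permutation capacity region of the adder multiple-access channel (MAC) followed by an invertible, strictly positive noise matrix. We determine this region for every discrete memoryless MAC with finite alphabets, with no assumption on its structure, rank, or zero entries. The region is an explicit union of polymatroids, indexed by the polynomial orders at which the joint input letters are used. It is achieved by deterministic codes under the maximal error criterion, and a strong converse holds. The region need not be convex, even for two senders with binary inputs. We also obtain closed formulas for the sum-capacity and for the adder MAC with arbitrary noise. For a single sender, we find the capacity $C$ of every noisy permutation channel and show that the optimal code size is $\Theta(n^C(\log n)^\kappa)$ for an explicit integer $\kappa$.

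## I. Introduction

A *noisy permutation channel* [1] passes a codeword through a discrete memoryless channel (DMC) and then shuffles the output uniformly at random. The receiver learns only a histogram, so rates are measured in units of $\log n$. Lu and Makur [3] introduced a network version, the *permutation adder multiple-access channel* (PAMAC), in which $d$ senders' $p$-ary letters are added before entering the DMC. They proved that its capacity region is the simplex $\sum_i R_i\le d(p-1)/2$ when the DMC is invertible and strictly positive.

This paper removes the adder structure, the invertibility, and the strict positivity. The last of these is the main difficulty. When the channel has zero entries, the directions in which the histogram fluctuates depend on which letters are sent, and the size of each fluctuation depends on how often they are sent. The senders therefore shape the noise as well as the signal.

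### A. Motivation and Related Literature

Unordered reception arises in multipath packet networks and DNA storage; see [1], [9] and the references there. Zero transition probabilities are natural in both settings, since a symbol can often be erased or confused only with a few others.

For one sender, Makur [1] proved that the capacity of a DMC $W$ is at least $(\operatorname{rank}W-1)/2$, and left the capacity of general DMCs as an open problem. Tang and Polyanskiy [2] proved that this bound is tight for strictly positive DMCs. They also solved erasure channels, the Z-channel, and block diagonal channels with strictly positive blocks, but did not obtain matching bounds for all "zigzag" channels. Feng et al. [7], [8] gave fixed-error bounds for strictly positive DMCs, including the expansion $\frac{\operatorname{rank}W-1}{2}\log n+O(1)$ in [8].

For several senders, the closest work is [3], which proposes general MACs as a direction for future research. Lu and Makur studied further MAC models in [4], and have two more recent papers [5], [6] whose titles concern permutation MACs and extended permutation channels. The texts of [4]–[6] were not available to us, so we cannot rule out overlap with them. Overlap seems most likely for strictly positive MACs (Corollary 2), and we claim no priority for that case.

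Several of our tools are borrowed. Giving different senders different digits of a symbol count is the mixed-radix idea of [3]. Treating a channel one amplitude level at a time follows the deterministic model of Avestimehr, Diggavi, and Tse [10], and the use of polymatroids [11] for MACs follows Tse and Hanly [12]. The converse uses the Cauchy–Schwarz argument behind Gowers' box norms [13] and Esseen's Fourier method for concentration functions [14]. Anti-concentration was applied to permutation channels in [2].

### B. Notation

Let $[d]=\{1,\dots,d\}$ and $u^+=\max\{u,0\}$. For $R\in\mathbb R^d$ and $A\subseteq[d]$, let $R(A)=\sum_{i\in A}R_i$. Vector inequalities are coordinatewise.

A *rank function* is a monotone submodular function $f:2^{[d]}\to\mathbb R_+$ with $f(\emptyset)=0$. Its *polymatroid* is
$$\mathcal P(f)=\{R\in\mathbb R_+^d: R(A)\le f(A)\text{ for all }A\subseteq[d]\}.$$
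For an ordering $\pi$ of $[d]$, the *greedy vector* $r^\pi(f)$ has coordinates
$$r^\pi_{\pi(j)}(f)=f(\{\pi(1),\dots,\pi(j)\})-f(\{\pi(1),\dots,\pi(j-1)\}).$$
It is linear in $f$. The letter $c$ denotes a positive constant that depends only on the channel and may change between occurrences.

### C. Formal Model

There are $d\ge1$ senders with finite alphabets $\mathcal X_1,\dots,\mathcal X_d$. Elements of $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_d$ are called *joint letters*. The MAC is any stochastic matrix $W(y|x)$ from $\mathcal X$ to a finite set $\mathcal Y$. We write $\mathbf w_x\in\mathbb R^{\mathcal Y}$ for its rows, $\omega$ for its smallest positive entry, and $\mathbf e_y$ for the standard basis vectors of $\mathbb R^{\mathcal Y}$.

Sender $i$ encodes a uniform message from a nonempty finite set $\mathcal M_i$ into a word in $\mathcal X_i^n$. The messages are independent, and the encoders and decoder may use independent private randomness. The $n$ joint letters pass independently through $W$, producing $Z_1,\dots,Z_n$. The receiver sees a uniformly random permutation of these outputs and estimates all the messages. Given the *histogram* $\mathbf N=\sum_j\mathbf e_{Z_j}$, the received word is independent of the messages.

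A tuple $R\in\mathbb R_+^d$ is *achievable* if there are codes with $|\mathcal M_i|\ge n^{R_i}$ whose average error probability tends to $0$. The *permutation capacity region* $\mathcal C_{\mathsf{perm}}$ is the closure of the set of achievable tuples. The *permutation sum-capacity* $\mathrm C_{\mathsf{psum}}$ is the maximum of $R([d])$ over this region.

The PAMAC is the case $\mathcal X_i=\{0,\dots,p-1\}$ and $W(y|x)=Q(y|x_1+\dots+x_d)$ for a DMC $Q$.

### D. Main Contributions

- Theorems 1 and 2 give matching non-asymptotic achievability and converse bounds for every MAC.
- Theorem 3, the principal result, combines them to characterize $\mathcal C_{\mathsf{perm}}$. Proposition 1 shows that this region can be non-convex.
- Theorem 4 gives the convex hull and the sum-capacity. Corollary 1 solves the PAMAC for every $Q$ and contains [3, Theorem 5].
- Theorem 5 determines the optimal code size of every point-to-point channel up to a constant factor.

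### E. Outline

Section II states and discusses the results. Sections III and IV prove Theorems 1 and 2. Section V derives the results on the capacity region, and Section VI proves Theorem 5. Standard lemmas are collected in the Appendix.

## II. Main Results and Discussion

### A. Signal and Noise Spaces

For $S\subseteq\mathcal X$, define the *noise space*
$$L(S)=\operatorname{span}\{\mathbf e_y-\mathbf e_{y'}: W(y|x)W(y'|x)>0\text{ for some }x\in S\}.$$
If only letters of $S$ are sent, then $\mathbf N$ differs from its mean by a vector of $L(S)$.

An *$i$-switch* is a pair $\sigma=\{x,x'\}$ of joint letters that differ exactly in coordinate $i$. Orient each switch once and for all, and let $\mathbf g_\sigma=\mathbf w_{x'}-\mathbf w_x$. For $A\subseteq[d]$, define the *signal space*
$$V_A(S)=\operatorname{span}\{\mathbf g_\sigma:\sigma\subseteq S\text{ is an }i\text{-switch for some }i\in A\}.$$

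A *profile* is a vector $a\in[0,1]^{\mathcal X}$, with level sets $S_a(t)=\{x:a_x>t\}$. It describes a code that uses each letter $x$ about $n^{a_x}$ times. In such a code, the senders in $A$ can move the histogram by $n^s$ along $V_A(S_a(s))$, while noise of that size occupies $L(S_a(2s))$. Accordingly, let
$$\varphi_{a,s}(A)=\dim\big(V_A(S_a(s))+L(S_a(2s))\big)-\dim L(S_a(2s)),$$
$$F_a(A)=\int_0^1\varphi_{a,s}(A)\,ds,\qquad \mathcal R(W)=\bigcup_{a\in[0,1]^{\mathcal X}}\mathcal P(F_a).$$
Each $\varphi_{a,s}$ is the dimension of a sum of subspaces, one per sender, in a fixed quotient space. Hence $\varphi_{a,s}$ and $F_a$ are rank functions.

### B. Achievability Bound Using Layered Codes

**Theorem 1 (Achievability).** *There is a constant $c$ with the following property. For all $R\in\mathcal R(W)$, $n\ge2$, and $\lambda\ge c$, there is a deterministic code with*
$$|\mathcal M_i|\ge(c\lambda)^{-c}\,n^{R_i}\quad\text{for all }i\in[d]$$
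*and maximal error probability at most $c\,e^{-\lambda^2/c}$.*

The code divides the amplitudes between $1$ and $n$ into layers. In each layer, the senders use directions that are linearly independent modulo the noise present at that amplitude. The receiver peels off the layers from the largest to the smallest. After forming the histogram, it needs only $O(1)$ arithmetic operations.

### C. Converse Bound

**Theorem 2 (Strong Converse).** *There is a constant $c$ with the following property. If a code of length $n\ge2$ is decoded correctly with average probability at least $\delta>0$, then some $R\in\mathcal R(W)$ satisfies*
$$|\mathcal M_i|\le\Big(\frac{c\log_2 n}{\delta}\Big)^{c}\,n^{R_i}\quad\text{for all }i\in[d].$$

A general code has no single profile, since the joint letter counts depend on all the messages. We pass to a large set of message tuples with a common profile. This set need not be a product set, but it contains many combinatorial boxes. Within a box we can change one sender's message at a time, which confines the signal to the spaces $V_A$.

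### D. Permutation Capacity Region

**Theorem 3 (General Permutation Capacity Region).** *For every MAC $W$,*
$$\mathcal C_{\mathsf{perm}}=\mathcal R(W).$$
*This set is a finite union of rational polytopes. The same region results from deterministic codes under the maximal error criterion. At any fixed rate tuple outside it, the probability of correct decoding is $O(n^{-\zeta})$ for some $\zeta>0$.*

The union cannot be replaced by its convex hull.

**Proposition 1 (Non-Convexity).** *Let $d=2$, $\mathcal X_1=\mathcal X_2=\{0,1\}$, and*
$$\mathbf w_{00}=(1,0,0),\qquad \mathbf w_{10}=(0,\tfrac12,\tfrac12),\qquad \mathbf w_{01}=\mathbf w_{11}=(\tfrac14,\tfrac14,\tfrac12).$$
*Then*
$$\mathcal C_{\mathsf{perm}}=\{R\ge0:R_1+2R_2\le1\}\cup\{R\ge0:2R_1+R_2\le\tfrac32,\ R_1+R_2\le1\}.$$
*This region contains $(1,0)$ and $(\frac12,\frac12)$, but not their midpoint.*

Thus time sharing, which drives the achievability proof in [3], is not available in general. All parts of a codeword contribute to one histogram, so the noise generated by one scheme can mask the signal of another.

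The convex hull has a simpler description. For $S\subseteq\mathcal X$, let
$$f_S(A)=\dim V_A(S)-\tfrac12\dim\big(V_A(S)\cap L(S)\big).$$
In words, a signal dimension is worth $1$ if it is free of noise and $\frac12$ otherwise.

**Theorem 4 (Convex Hull and Sum-Capacity).** *Each $f_S$ is a rank function with $\mathcal P(f_S)\subseteq\mathcal C_{\mathsf{perm}}$. Moreover,*
$$\operatorname{conv}\mathcal C_{\mathsf{perm}}=\operatorname{conv}\bigcup_{S\subseteq\mathcal X}\mathcal P(f_S),\qquad \mathrm C_{\mathsf{psum}}=\max_{S\subseteq\mathcal X}f_S([d]).$$

**Corollary 1 (PAMAC with Arbitrary Noise).** *Let $Q$ be any DMC with rows $\mathbf q_0,\dots,\mathbf q_{d(p-1)}$. For $U\subseteq\{0,\dots,d(p-1)\}$, let $L_U$ be the noise space of the rows indexed by $U$, and let*
$$V_U=\operatorname{span}\{\mathbf q_u-\mathbf q_v:u,v\in U,\ |u-v|\le p-1\}.$$
*The permutation capacity region of the PAMAC is*
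$$\Big\{R\in\mathbb R_+^d:\ \sum_{i=1}^d R_i\le\max_U\big[\dim V_U-\tfrac12\dim(V_U\cap L_U)\big]\Big\}.$$

For strictly positive $Q$, the maximum is $(\operatorname{rank}Q-1)/2$. For invertible $Q$ this equals $d(p-1)/2$, which recovers [3, Theorem 5]. For noiseless $Q$, the maximum is $d(p-1)$.

The maximum can be smaller than the point-to-point capacity of $Q$. For $d=p=2$ and rows $(1,0),(\frac12,\frac12),(0,1)$, it equals $\frac12$, whereas a single sender with direct access to $Q$ achieves rate $1$.

**Corollary 2 (Strictly Positive MACs).** *If $W$ is strictly positive, then*
$$\mathcal C_{\mathsf{perm}}=\{R\in\mathbb R_+^d:R(A)\le\tfrac12\dim V_A(\mathcal X)\text{ for all }A\subseteq[d]\}.$$

### E. Point-to-Point Channels

Let $d=1$, and write $V(S)=V_{\{1\}}(S)$. For nonempty $S\subseteq\mathcal X$, let $W_S$ be the submatrix with rows in $S$. Join two letters of $S$ if they can produce a common output, and let $\beta(S)$ be the number of connected components of this graph. Define
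$$C=\max_{\emptyset\ne S\subseteq\mathcal X}\frac{\operatorname{rank}W_S+\beta(S)-2}{2},$$
and call the maximizing sets *optimal*. Write $S\prec T$ if
$$S\subseteq T,\qquad V(S)\ne V(T),\qquad V(T)\cap L(S)=V(S)\cap L(S).$$
Let $\kappa\ge0$ be the largest integer for which there are optimal sets $S_0,\dots,S_\kappa$ with $S_{j-1}\prec S_j$ for all $j\in[\kappa]$.

**Theorem 5 (Optimal Code Size).** *Every DMC has permutation capacity $C$. For each fixed $\epsilon\in(0,1)$, the largest size of a code with error probability at most $\epsilon$, whether average or maximal, is*
$$M^*(n,\epsilon)=\Theta\big(n^C(\log n)^\kappa\big).$$

For strictly positive DMCs, $C=(\operatorname{rank}W-1)/2$ and $\kappa=0$, in agreement with [2], [8]. For the block diagonal channels of [2], the set $S=\mathcal X$ is optimal and we recover the formula found there.

Next, consider the $q$-ary channel in which each input $x<q$ yields $x$ or $x+1$, both with positive probability, and input $q$ is noiseless (cf. the zigzag channels of [2]). Here $\operatorname{rank}W_S=|S|$, and $\beta(S)$ is the number of runs of consecutive letters in $S$. Their sum is at most $q+1$, with equality for $S=\mathcal X$. Hence $C=(q-1)/2$.

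Finally, the channel with rows $(1,0,0)$, $(0,1,0)$, $(\frac14,\frac14,\frac12)$ has exactly two optimal sets, $\{1,2\}\prec\{1,2,3\}$. Therefore $M^*(n,\epsilon)=\Theta(n\log n)$. In particular, a power of $\log n$ is unavoidable in Theorem 2.

## III. Proof of Achievability Using Layered Codes

*Proof of Theorem 1.* Fix $R\in\mathcal P(F_a)$. If $a=0$, then $R=0$ and singleton message sets suffice. Otherwise, let $\theta=\max_xa_x$. A change of variables gives $F_{a/\theta}=F_a/\theta\ge F_a$. We may therefore assume that $a_{x^*}=1$ for some letter $x^*$.

**Layers.** By Lemma 3 and the linearity of greedy vectors, there are convex weights $\gamma_\pi$ such that
$$R\le\sum_\pi\gamma_\pi\int_0^1r^\pi(\varphi_{a,s})\,ds.$$
Cut $[0,1)$ at all points $a_x$ and $a_x/2$. Split each piece into subintervals of relative lengths $\gamma_\pi$, and discard the empty ones. This produces *layers* $[s_{k-1},s_k)$ with $0=s_0<\dots<s_K=1$, each labeled by an ordering $\pi_k$.

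The sets $S_a(s)$ and $S_a(2s)$ are constant on each layer. With $L_k=L(S_a(2s_{k-1}))$ and $r_k=r^{\pi_k}(\varphi_{a,s_{k-1}})$, we have
$$R_i\le\sum_{k=1}^K(s_k-s_{k-1})\,r_{k,i}.\tag{1}$$

For layer $k$, go through the senders in the order $\pi_k$. At each stage, use switches of the new sender within $S_a(s_{k-1})$ to extend a basis of the current signal space modulo $L_k$. This yields a set $B_k$ of switches, exactly $r_{k,i}$ of which are $i$-switches, whose vectors are linearly independent modulo $L_k$. These sets have three properties.

1. Both letters of each $\sigma\in B_k$ satisfy $a_x\ge s_k$, because they lie in $S_a(s)$ throughout the layer.
2. There are vectors $\mathbf u_{k,\sigma}\perp L_k$ with $\langle\mathbf u_{k,\sigma},\mathbf g_{\sigma'}\rangle=\mathbb 1\{\sigma=\sigma'\}$ for $\sigma,\sigma'\in B_k$. Only finitely many pairs $(B_k,L_k)$ are possible, so we can ensure $\|\mathbf u_{k,\sigma}\|_\infty\le\Gamma$ for some $\Gamma\ge1$ depending only on $W$.
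3. There are at most $J=(2|\mathcal X|+1)\,d!\,|\mathcal Y|$ pairs $(k,\sigma)$ with $\sigma\in B_k$.

**Message sets.** Assume $\lambda\ge4\Gamma$, and let
$$b_k=\Big\lfloor\frac{n^{s_k}}{2J}\Big\rfloor,\qquad\Delta_k=\lceil\lambda n^{s_{k-1}}\rceil.$$
Sender $i$'s message consists of one digit $m_{k,\sigma}\in\{0,\dots,\lfloor b_k/\Delta_k\rfloor\}$ for each layer $k$ and each $i$-switch $\sigma\in B_k$. The number of values of this digit is at least
$$\frac{b_k+1}{\Delta_k}\ge\frac{n^{s_k-s_{k-1}}}{4J\lambda}.$$
By (1) and property 3, $|\mathcal M_i|\ge(4J\lambda)^{-J}n^{R_i}$.

**Encoders.** Give each pair $(k,\sigma)$ its own block of $b_k$ positions. Suppose that $\sigma=\{x,x'\}$ is an $i$-switch. Within the block, each sender $i'\ne i$ repeats the symbol $x_{i'}=x'_{i'}$. Sender $i$ transmits $x_i'$ in the first $m_{k,\sigma}\Delta_k$ positions and $x_i$ in the rest.

The blocks occupy at most $n/2$ positions. By properties 1 and 3, they use each letter $x$ at most $n^{a_x}/2$ times.

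Fill the other positions with any fixed *padding* that uses each letter $x$ with $a_x<1$ at most $n^{a_x}/2$ times. Repeating $x^*$ is one such padding. The number $n_x$ of occurrences of $x$ then satisfies
$$n_x\le n^{a_x}\quad\text{for all }x\in\mathcal X.\tag{2}$$
The mean histogram is
$$\boldsymbol\mu(m)=\boldsymbol\mu(0)+\sum_{k=1}^K\sum_{\sigma\in B_k}m_{k,\sigma}\Delta_k\mathbf g_\sigma.$$

**Decoder.** For $k=K,K-1,\dots,1$ and each $\sigma\in B_k$, let $\hat m_{k,\sigma}$ be the integer nearest to
$$\frac1{\Delta_k}\Big\langle\mathbf u_{k,\sigma},\ \mathbf N-\boldsymbol\mu(0)-\sum_{k'>k}\sum_{\sigma'\in B_{k'}}\hat m_{k',\sigma'}\Delta_{k'}\mathbf g_{\sigma'}\Big\rangle.\tag{3}$$

**Proof of achievability.** Fix any message tuple $m$. If all layers above $k$ are decoded correctly, then (3) equals $m_{k,\sigma}+(I_{k,\sigma}+\xi_{k,\sigma})/\Delta_k$, where
$$I_{k,\sigma}=\sum_{k'<k}\sum_{\sigma'\in B_{k'}}m_{k',\sigma'}\Delta_{k'}\langle\mathbf u_{k,\sigma},\mathbf g_{\sigma'}\rangle,\qquad \xi_{k,\sigma}=\langle\mathbf u_{k,\sigma},\mathbf N-\boldsymbol\mu(m)\rangle.$$

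*Step 1: Bounding the interference.* We have
$$|I_{k,\sigma}|\overset{(a)}{\le}J\cdot\frac{n^{s_{k-1}}}{2J}\cdot2\Gamma\overset{(b)}{\le}\frac{\Delta_k}4,$$
where (a) uses $m_{k',\sigma'}\Delta_{k'}\le b_{k'}$ and $\|\mathbf g_{\sigma'}\|_1\le2$, and (b) uses $\lambda\ge4\Gamma$.

*Step 2: Bounding the noise.* The variable $\xi_{k,\sigma}$ is a sum of independent centered terms, one per position, each confined to an interval of length $2\Gamma$. If $x\in S_a(2s_{k-1})$, then $\mathbf u_{k,\sigma}$ is constant on the support of $\mathbf w_x$, because $\mathbf u_{k,\sigma}\perp L_k$. Positions carrying such letters contribute zero. By (2), at most $|\mathcal X|n^{2s_{k-1}}$ positions remain. Lemma 6 gives
$$\mathbb P\big(|\xi_{k,\sigma}|\ge\Delta_k/4\big)\le2\exp\Big(-\frac{\lambda^2}{32\Gamma^2|\mathcal X|}\Big).$$

If none of these at most $J$ events occurs, downward induction on $k$ shows that every digit is decoded correctly. The union bound completes the proof. ∎

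## IV. Converse Proof

For a deterministic code and a message tuple $m$, let $n_x(m)$ be the number of occurrences of the joint letter $x$, and let $\boldsymbol\mu(m)=\sum_xn_x(m)\mathbf w_x$. Put $\ell=\log_2n$. The *profile of $m$* is given by
$$a_x=\frac{\lfloor\log_2\max\{n_x(m),1\}\rfloor}{\ell}.$$
It satisfies $n_x(m)\le2n^{a_x}$ for all $x$, and $n_x(m)\ge n^{a_x}$ whenever $a_x>0$.

For any profile $a$, call $m$ *$a$-bounded* if $n_x(m)\le2n^{a_x}$ for all $x$. A *hybrid* of two tuples is a tuple that takes each coordinate from one of the two. Let
$$\Lambda_a(A)=\int_0^1\dim\big(V_A(S_a(s))+L(S_a(2s))\big)\,ds,$$
so that $F_a(A)=\Lambda_a(A)-\Lambda_a(\emptyset)$. The argument relies on Lemmas 1 and 2, which follow the main proof.

*Proof of Theorem 2.*

*Step 0: Removing randomness.* Fix a realization of the encoders' randomness for which the success probability is at least $\delta$. Since $\mathbf N$ is a sufficient statistic, we may replace the decoder by a deterministic maximum likelihood rule based on $\mathbf N$. Let $\mathcal D_m$ be its disjoint decoding sets.

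*Step 1: Fixing a profile.* Call $m$ *good* if $\mathbb P(\mathbf N\in\mathcal D_m\mid m)\ge\delta/2$. At least a $\delta/2$ fraction of all tuples are good, and at most $(2\ell)^{|\mathcal X|}$ profiles occur. Hence there is a profile $a$ such that the set $\mathcal G$ of good tuples with profile $a$ has density at least
$$\gamma=\frac{\delta}{2(2\ell)^{|\mathcal X|}}.$$
This profile is fixed for the rest of the proof.

*Step 2: Finding boxes.* Let $A\subseteq[d]$ be nonempty. Fix the messages outside $A$ so that the corresponding slice of $\mathcal G$ has density at least $\gamma$. Apply Lemma 5 to this slice and average over one of the two tuples in that lemma. We obtain a tuple $m^\circ$ and a subset $\mathcal H$ of the slice such that
$$|\mathcal H|\ge\gamma^{2^d}\prod_{i\in A}|\mathcal M_i|,\tag{4}$$
and such that every hybrid of $m^\circ$ and any $m\in\mathcal H$ lies in $\mathcal G$. In particular, all these hybrids are $a$-bounded.

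*Step 3: Counting histograms.* Let $\mathcal N$ be the set supplied by Lemma 2. Then
$$\frac\delta4|\mathcal H|\overset{(a)}{\le}\sum_{m\in\mathcal H}\mathbb P(\mathbf N\in\mathcal D_m\cap\mathcal N\mid m)\overset{(b)}{\le}c\,|\mathcal N|\,n^{-\Lambda_a(\emptyset)}\overset{(c)}{\le}c\,\delta^{-|\mathcal Y|/2}n^{F_a(A)}.\tag{5}$$
Here (a) holds because each $m\in\mathcal H$ is good and its histogram misses $\mathcal N$ with probability at most $\delta/4$. Inequality (b) follows from Lemma 1 and the disjointness of the decoding sets, and (c) is the size bound in Lemma 2.

*Step 4: Choosing the rate tuple.* By (4) and (5), there is a number $\Xi=(c\ell/\delta)^c\ge1$ such that
$$\prod_{i\in A}|\mathcal M_i|\le\Xi\,n^{F_a(A)}\quad\text{for all nonempty }A\subseteq[d].$$
Let $R_i=\big(\log_n(|\mathcal M_i|/\Xi)\big)^+$, so that $|\mathcal M_i|\le\Xi n^{R_i}$. Given $A$, let $A'=\{i\in A:R_i>0\}$. If $A'$ is empty, then $R(A)=0$. Otherwise,
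$$n^{R(A)}=\Xi^{-|A'|}\prod_{i\in A'}|\mathcal M_i|\le n^{F_a(A')}\le n^{F_a(A)}.$$
Thus $R\in\mathcal P(F_a)$. ∎

For the two lemmas, fix an output $y_x$ in the support of each $\mathbf w_x$. For every other $y$ in that support, define the *noise vector* $\mathbf v_{x,y}=\mathbf e_y-\mathbf e_{y_x}$ and give it the exponent $a_x/2$. The noise vectors with exponent greater than $s$ span $L(S_a(2s))$.

**Lemma 1 (Anti-Concentration).** *If $m$ has profile $a$, then for every $\mathbf z\in\mathbb Z^{\mathcal Y}$,*
$$\mathbb P(\mathbf N=\mathbf z\mid m)\le\omega^{-|\mathcal Y|}\,n^{-\Lambda_a(\emptyset)}.$$

*Proof.* Apply Lemma 4 to the noise vectors, and let $B$ index the kept vectors that have positive exponent. Then $\sum_{(x,y)\in B}a_x/2=\Lambda_a(\emptyset)$. By linear independence, the edges $\{y,y_x\}$ for $(x,y)\in B$ form a forest on $\mathcal Y$.

Let $\chi_x(\theta)=\sum_yW(y|x)e^{\mathrm i\theta_y}$. We have
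$$|\chi_x(\theta)|^2=1-\sum_{y,y'}W(y|x)W(y'|x)\big(1-\cos(\theta_y-\theta_{y'})\big)\le\exp\Big(-2\omega^2\sum_{y:(x,y)\in B}\big(1-\cos(\theta_y-\theta_{y_x})\big)\Big).$$
Let $\theta$ be uniform on $(\mathbb R/2\pi\mathbb Z)^{\mathcal Y}$. Fourier inversion and the bound $n_x\ge n^{a_x}$ for $a_x>0$ give
$$\mathbb P(\mathbf N=\mathbf z\mid m)\le\mathbb E\prod_x|\chi_x(\theta)|^{n_x}\le\mathbb E\prod_{(x,y)\in B}\exp\big(-\omega^2n^{a_x}(1-\cos(\theta_y-\theta_{y_x}))\big).$$
The differences of $\theta$ along the edges of a forest are independent and uniform, as one sees by removing leaves one at a time. The last expectation therefore factors. Since $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$,
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-t(1-\cos u)}\,du\le\sqrt{\frac{\pi}{8t}}\le t^{-1/2}\quad\text{for }t>0.$$
Each factor is thus at most $\omega^{-1}n^{-a_x/2}$, and there are at most $|\mathcal Y|$ factors. ∎

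**Lemma 2 (Localization).** *Fix a profile $a$, a set $A\subseteq[d]$, a tuple $m^\circ$, and $\delta\in(0,1]$. There is a set $\mathcal N\subseteq\mathbb Z^{\mathcal Y}$ with*
$$|\mathcal N|\le c\,\delta^{-|\mathcal Y|/2}\,n^{\Lambda_a(A)}$$
*and the following property. If $m$ agrees with $m^\circ$ outside $A$, and all hybrids of $m$ and $m^\circ$ are $a$-bounded, then $\mathbb P(\mathbf N\in\mathcal N\mid m)\ge1-\delta/4$.*

*Proof.* For each $i\in A$ and each $i$-switch $\sigma=\{x,x'\}$, give $\mathbf g_\sigma$ the exponent $a_\sigma=\min\{a_x,a_{x'}\}$.

Move from $m^\circ$ to $m$ by changing the messages of the senders in $A$ one at a time. When sender $i$'s message changes, each position either keeps its joint letter or moves across an $i$-switch. The number of positions moving from $x$ to $x'$ is at most the count of $x$ before the change, and at most the count of $x'$ after it. Both tuples are $a$-bounded, so this number is at most $2n^{a_\sigma}$. Hence
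$$\boldsymbol\mu(m)-\boldsymbol\mu(m^\circ)=\sum_\sigma t_\sigma\mathbf g_\sigma,\qquad|t_\sigma|\le2n^{a_\sigma},\tag{6}$$
where the sum is over the switches of senders in $A$.

Let $\xi_{x,y}$ be the number of positions with input $x$ and output $y$, minus its mean. Since $\sum_y\xi_{x,y}=0$,
$$\mathbf N-\boldsymbol\mu(m)=\sum_{x,y}\xi_{x,y}\mathbf v_{x,y}.\tag{7}$$
Each $\xi_{x,y}$ has variance at most $n_x/4\le n^{a_x}/2$. Let $\lambda=2\sqrt{|\mathcal X||\mathcal Y|/\delta}\ge2$. By Chebyshev's inequality, with probability at least $1-\delta/4$, we have $|\xi_{x,y}|\le\lambda n^{a_x/2}$ for all $x,y$.

List the vectors $\mathbf g_\sigma$ in (6) and $\mathbf v_{x,y}$ in (7) as $\mathbf h_j$, with exponents $\alpha_j$. Let $\mathcal N$ be the set of integer points in
$$\boldsymbol\mu(m^\circ)+\Big\{\sum_jt_j\mathbf h_j:|t_j|\le\lambda n^{\alpha_j}\Big\}.\tag{8}$$
By (6) and (7), this set has the required probability.

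To bound its size, append the vectors $\mathbf e_y$ to the list, with exponent $0$. The enlarged set (8) contains the disjoint open unit cubes centered at the points of $\mathcal N$. Lemma 4 now yields a basis $B$ of $\mathbb R^{\mathcal Y}$ with $\sum_{j\in B}\alpha_j=\Lambda_a(A)$. Each listed vector is a combination of basis vectors whose exponents are at least its own. The coefficients are bounded by a constant, because only finitely many bases can occur.

Consequently, the enlarged set lies in a translate of the parallelepiped $\{\sum_{j\in B}t_j\mathbf h_j:|t_j|\le c\lambda n^{\alpha_j}\}$. Its volume is at most $c\lambda^{|\mathcal Y|}n^{\Lambda_a(A)}$, and this bounds $|\mathcal N|$. ∎

## V. Proofs of the Capacity Region Results

*Proof of Theorem 3.* Fix an ordering of the $2|\mathcal X|$ numbers $a_x$ and $a_x/2$, allowing ties. The profiles consistent with it form a rational polytope. On this polytope, each $F_a(A)$ is a linear function of $a$ with rational coefficients, since the ordering determines the integrand between consecutive cut points. The corresponding pairs $(a,R)$ with $R\in\mathcal P(F_a)$ form a rational polytope, and so does their projection onto $R$. Thus $\mathcal R(W)$ is a finite union of rational polytopes. In particular, it is compact.

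Let $R\in\mathcal R(W)$ and $\alpha>0$. Theorem 1 with $\lambda=\log n$ shows that $((R_i-\alpha)^+)_{i\in[d]}$ is achieved by deterministic codes with vanishing maximal error. Hence $\mathcal R(W)\subseteq\mathcal C_{\mathsf{perm}}$.

Conversely, let $R\in\mathbb R_+^d\setminus\mathcal R(W)$. The set $\mathcal R(W)$ is compact and downward closed in $\mathbb R_+^d$. So there is $\eta>0$ such that every $R'\in\mathcal R(W)$ has a coordinate with $R_i\ge R_i'+\eta$. By Theorem 2, any code with $|\mathcal M_i|\ge n^{R_i}$ for all $i$ has success probability at most $c\,n^{-\eta/c}\log_2n$. ∎

*Proof of Theorem 4.* Define
$$\psi_{a,s}(A)=\dim\big(V_A(S_a(s))\cap L(S_a(2s))\big)-\dim\big(V_A(S_a(2s))\cap L(S_a(2s))\big).$$
This is a non-negative integer because $S_a(2s)\subseteq S_a(s)$. The dimension formula for a sum of subspaces gives
$$\varphi_{a,s}(A)=\dim V_A(S_a(s))-\dim\big(V_A(S_a(2s))\cap L(S_a(2s))\big)-\psi_{a,s}(A).$$
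Integrate, and substitute $t=2s$ in the middle term. Since $S_a(t)=\emptyset$ for $t\ge1$, we obtain
$$F_a(A)=\int_0^1f_{S_a(t)}(A)\,dt-\int_0^1\psi_{a,s}(A)\,ds.\tag{9}$$

If $a$ is the indicator of $S$, then $\psi_{a,s}=0$ and $F_a=f_S$. Hence $f_S$ is a rank function and $\mathcal P(f_S)\subseteq\mathcal C_{\mathsf{perm}}$.

For general $a$, (9) gives $F_a\le\bar f$ for a convex combination $\bar f$ of the functions $f_S$. Each greedy vector of $\bar f$ is the same convex combination of greedy vectors of the $f_S$. By Lemma 3,
$$\mathcal P(F_a)\subseteq\mathcal P(\bar f)\subseteq\operatorname{conv}\bigcup_S\mathcal P(f_S).$$
This proves the first formula. The second follows because the maximum of $R([d])$ on $\mathcal P(f_S)$ is $f_S([d])$. ∎

*Proof of Corollary 1.* Given $S$, let $U$ be the set of coordinate sums of its letters. Let $S'\supseteq S$ consist of all letters whose sum lies in $U$. Then $L(S)=L(S')=L_U$ and $V_A(S)\subseteq V_A(S')\subseteq V_U$.

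Suppose that $u<v$ lie in $U$ and $v-u\le p-1$. For any $i$, let the symbols of the other senders sum to $\min\{u,(d-1)(p-1)\}$. Sender $i$ can then make the total equal to either $u$ or $v$. Hence $V_A(S')=V_U$ for every nonempty $A$, and $\mathcal P(f_{S'})$ is the simplex with sum-rate $\dim V_U-\frac12\dim(V_U\cap L_U)$.

For fixed $L$, the quantity
$$\dim V-\tfrac12\dim(V\cap L)=\tfrac12\big[\dim V+\dim(V+L)-\dim L\big]$$
is monotone in $V$. Therefore $\mathcal P(f_S)\subseteq\mathcal P(f_{S'})$. Every $U$ arises from some $S$, and the largest of these simplices contains the others. Theorem 4 completes the proof. ∎

*Proof of Corollary 2.* For nonempty $S$, the space $L(S)$ contains every zero-sum vector. Hence $f_S(A)=\frac12\dim V_A(S)\le f_{\mathcal X}(A)$, and Theorem 4 applies. ∎

*Proof of Proposition 1.* Raise $a_{00}$ to $1$, and raise $a_{01}$ and $a_{11}$ to their common maximum $\gamma$. This changes no noise space and can only enlarge the signal spaces. Write $\alpha=a_{10}$.

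The space $L(S_a(2s))$ is the whole zero-sum plane for $s<\gamma/2$. For $s\ge\gamma/2$, it is the line spanned by $(0,1,-1)$ if $s<\alpha/2$, and is zero otherwise. The nonzero switch vectors are, up to sign:

- $(-1,\frac12,\frac12)$, available to sender 1 for $s<\alpha$;
- $(-\frac34,\frac14,\frac12)$, available to sender 2 for $s<\gamma$;
- $(\frac14,-\frac14,0)$, available to sender 2 for $s<\min\{\alpha,\gamma\}$.

No two of these are parallel, and none is parallel to $(0,1,-1)$.

If $\alpha\le\gamma$, then $F_a(\{1\})\le\frac12$ and $F_a(\{1,2\})\le1$. So $\mathcal P(F_a)$ is contained in the polymatroid for $\alpha=\gamma=1$, which is $\{R\ge0:R_1\le\frac12,\ R_1+R_2\le1\}$. If $\alpha>\gamma$, dividing both parameters by $\alpha$ divides $F_a$ by $\alpha$. It therefore suffices to take $\alpha=1$ and $\gamma\in[0,1]$, where
$$F_a(\{1\})=1-\tfrac\gamma2,\qquad F_a(\{2\})=\tfrac\gamma2+(\gamma-\tfrac12)^+,\qquad F_a(\{1,2\})=1-\tfrac\gamma2+(\gamma-\tfrac12)^+.$$

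For $\gamma\le\frac12$, adding the second and third constraints gives $R_1+2R_2\le1$. For $\gamma\ge\frac12$, the first and third give $2R_1+R_2\le\frac32$ and $R_1+R_2\le1$. This proves one inclusion.

For the other, points of the claimed region with $R_1\le\frac12$ are covered by $\gamma=1$. When $R_1>\frac12$, take $\gamma=2R_2$ for points of the first set and $\gamma=2-2R_1$ for points of the second. ∎

## VI. Proof of the Optimal Code Size

*Proof of Theorem 5.* We suppress the argument $A=\{1\}$. For nonempty $S$, let $\mathcal Y(S)$ be the set of outputs reachable from $S$. The components of $S$ partition $\mathcal Y(S)$, and $L(S)$ consists of the vectors supported on $\mathcal Y(S)$ that sum to zero on each part.

Modulo $L(S)$, each row becomes the basis vector of its part. Hence $V(S)$ has dimension $\beta(S)-1$ modulo $L(S)$, while $\dim V(S)=\operatorname{rank}W_S-1$. It follows that
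$$f_S=\frac{\operatorname{rank}W_S+\beta(S)-2}{2},\qquad V(S)+L(S)=\Big\{\mathbf z\in\mathbb R^{\mathcal Y(S)}:\sum_yz_y=0\Big\}.\tag{10}$$
By Theorem 4, the capacity is $C$. In the rest of the proof, $n$ is large and implied constants may depend on $\epsilon$.

**Lower bound.** Take optimal sets $S_0\prec\dots\prec S_\kappa$, and put $S_{-1}=\emptyset$.

*Step 1: Constructing many optimal profiles.* Let $\alpha_0=1$, and choose $\alpha_j\in[4^{-j},2\cdot4^{-j}]$ for $j\in[\kappa]$. Set $a_x=\alpha_j$ on $S_j\setminus S_{j-1}$ and $a_x=0$ outside $S_\kappa$.

Since $\alpha_j\le\alpha_{j-1}/2$, whenever $S_a(s)=S_j$ we have $S_a(2s)\in\{S_j,S_{j-1}\}$. Thus $\psi_{a,s}=0$ for all $s$, and (9) gives $F_a=C$. With a large constant $\lambda$, Section III supplies a code for this profile with $\Omega(n^C)$ messages and maximal error at most $\epsilon/2$.

*Step 2: Making the profile recognizable.* We claim that $\mathcal Y(S_j)\ne\mathcal Y(S_{j-1})$ for $j\in[\kappa]$. Otherwise, (10) would give $V(S_j)\subseteq V(S_{j-1})+L(S_{j-1})$. Together with $V(S_j)\cap L(S_{j-1})\subseteq V(S_{j-1})$, this would force $V(S_j)=V(S_{j-1})$, contradicting $S_{j-1}\prec S_j$.

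Choose $x_j\in S_j$ and $y_j\notin\mathcal Y(S_{j-1})$ with $W(y_j|x_j)>0$. Place $\lfloor n^{\alpha_j}/2\rfloor$ copies of $x_j$ in the padding for each $j\in[\kappa]$, as Section III permits. Only letters with $a_x\le\alpha_j$ can produce $y_j$. By (2), the mean of $N_{y_j}$ therefore lies between $\omega n^{\alpha_j}/4$ and $|\mathcal X|n^{\alpha_j}$. Its variance is at most its mean, so
$$\tfrac18\omega\,n^{\alpha_j}\le N_{y_j}\le2|\mathcal X|\,n^{\alpha_j}$$
with probability $1-o(1)$, uniformly over messages and profiles.

Restrict each $n^{\alpha_j}$, $j\in[\kappa]$, to integer powers of $32|\mathcal X|/\omega$. This leaves $\Theta(\log n)$ choices for each $\alpha_j$, and the corresponding intervals are disjoint. The receiver can thus identify the profile and then run its layered decoder. The union of these codes has $\Omega(n^C(\log n)^\kappa)$ messages and maximal error at most $\epsilon/2+o(1)$.

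**Upper bound.** Take a code with average error at most $\epsilon$, and let $\delta=1-\epsilon$. As in Section IV, we may assume that it is deterministic, and it suffices to count its good messages.

*Step 1: Grouping messages by closed profiles.* Define the *closure* $\bar S$ of $S$ as the set of letters $x$ such that $\mathbf w_x$ lies in the affine hull of the rows of $W_S$ and $L(\{x\})\subseteq L(S)$. The closure of $\emptyset$ is $\emptyset$. Closure is monotone and idempotent, and it preserves $V$ and $L$.

If a message has profile $a$, define its *closed profile* $\bar a\ge a$ by $S_{\bar a}(t)=\overline{S_a(t)}$ for all $t\ge0$. The message is $\bar a$-bounded, and $\Lambda_{\bar a}(\emptyset)=\Lambda_a(\emptyset)$. For $d=1$, the only hybrids of two messages are the messages themselves. Hence (5) applies to all good messages with a given closed profile $\bar a$, and there are $O(n^{F_{\bar a}})$ of them.

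Let $D(\bar a)=\ell\,(C-F_{\bar a})$, which is non-negative by (9). Since $n^{F_{\bar a}}=n^C2^{-D(\bar a)}$, it remains to show that
$$\sum_{\bar a}2^{-D(\bar a)}=O(\ell^\kappa),\tag{11}$$
where the sum is over the closed profiles that occur.

*Step 2: Bounding the number of long levels.* Fix $\bar a$ and write $D=D(\bar a)$. Let $T_1\subsetneq\dots\subsetneq T_q$ be its nonempty level sets, so that $q\le|\mathcal X|$. As a function of $u$, the set $S_{\bar a}(u/\ell)$ equals $T_j$ on an interval of positive integer length $h_j$. Some letter occurs at least $n/|\mathcal X|$ times, so
$$\ell-\log_2|\mathcal X|-1\le\sum_jh_j\le\ell.\tag{12}$$
By (9),
$$D\ge\sum_jh_j\,(C-f_{T_j})+\int_0^\ell\psi_{\bar a,u/\ell}\,du.\tag{13}$$

Let $\rho=|\mathcal X|+1$. Among the $\rho$ values $\theta=2(1+D)\rho^k$ with $0\le k\le|\mathcal X|$, choose one for which $(\theta,\rho\theta]$ contains no $h_j$. Call $j$ *long* if $h_j>\rho\theta$. All other indices have $h_j\le\theta=O(1+D)$. If $T_j$ is not optimal, then $C-f_{T_j}\ge\frac12$, and (13) gives $h_j\le2D$. So long indices correspond to optimal sets.

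Let $j<j'$ be consecutive long indices. We show that $T_j\prec T_{j'}$.

First, suppose that $V(T_j)=V(T_{j'})$. The two sets then have the same rank and reach the same outputs. By optimality, they have the same number of components, and hence the same noise space. So $T_{j'}\subseteq\bar T_j=T_j$, a contradiction.

Second, let the intervals of $T_j$ and $T_{j'}$ be $[t_1,t_1+h_j)$ and $[t_0-h_{j'},t_0)$. Then $t_0>\rho\theta$ and $t_0\le t_1\le t_0+|\mathcal X|\theta$. For
$$t_1/2\le u<\min\{(t_1+h_j)/2,\ t_0\},$$
we have $S_{\bar a}(2u/\ell)=T_j$ and $S_{\bar a}(u/\ell)\supseteq T_{j'}$. This range has length
$$\min\{h_j/2,\ t_0-t_1/2\}>\theta/2>D.$$
If $V(T_{j'})\cap L(T_j)\ne V(T_j)\cap L(T_j)$, then $\psi_{\bar a,u/\ell}\ge1$ throughout the range, contradicting (13).

Thus $T_j\prec T_{j'}$, and there are at most $\kappa+1$ long indices.

*Step 3: Summing over closed profiles.* Consider closed profiles with $k\le D<k+1$ for an integer $k\ge0$. There are $O(1)$ choices for the chain $(T_j)$, for the set of long indices, and, by (12), for $\sum_jh_j$. The lengths that are not long have $O((1+k)^{|\mathcal X|})$ choices. The sum of the long lengths is then determined, so they have at most $\ell^\kappa$ choices. The left side of (11) is therefore
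$$O\Big(\ell^\kappa\sum_{k\ge0}(1+k)^{|\mathcal X|}2^{-k}\Big)=O(\ell^\kappa).$$
This proves (11) and the theorem. ∎

## VII. Conclusion

The permutation capacity region of any finite MAC is determined by the relative position of its signal and noise spaces across amplitudes. For the adder MAC the region is always a simplex, and for a strictly positive MAC it is a single polymatroid. In general it is a union of polymatroids that need not be convex.

Two questions remain. First, for $d\ge2$, Theorems 1 and 2 leave a polylogarithmic gap in the message set sizes, and we do not know the multi-sender analogue of the exponent $\kappa$. Second, Corollaries 1 and 2 give sufficient conditions for convexity, but a structural characterization of the MACs with convex regions is open.

## Appendix: Auxiliary Results

**Lemma 3 (Polymatroid Vertices [11]).** *For a rank function $f$, the set $\mathcal P(f)$ consists exactly of the non-negative vectors dominated by a convex combination of the greedy vectors $r^\pi(f)$. In particular, the maximum of $R([d])$ on $\mathcal P(f)$ is $f([d])$.*

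The next lemma is the usual greedy algorithm for a linear matroid.

**Lemma 4 (Greedy Basis).** *Let finitely many vectors $\mathbf h_j$ have exponents $\alpha_j\in[0,1]$. Scan them in order of non-increasing exponent, keeping each vector that is not in the span of those already kept. Let $B$ index the kept vectors. Then each $\mathbf h_j$ is a linear combination of kept vectors with exponents at least $\alpha_j$, and*
$$\sum_{j\in B}\alpha_j=\int_0^1\dim\operatorname{span}\{\mathbf h_j:\alpha_j>s\}\,ds.$$

*Proof.* The first claim is immediate from the construction. It implies that the kept vectors with exponent greater than $s$ form a basis of the span in the integrand. Integrating their number over $s$ gives the second claim. ∎

**Lemma 5 (Boxes in Dense Sets, cf. [13]).** *Let $\mathcal G$ have density $\gamma$ in a product of $k$ finite sets. If $m$ and $m'$ are independent and uniform on the product, then all their hybrids lie in $\mathcal G$ with probability at least $\gamma^{2^k}$.*

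*Proof.* Let $p_j$ be the probability that $\mathcal G$ contains all hybrids whose last $k-j$ coordinates come from $m$. Then $p_0=\gamma$. Condition on all coordinates other than $m_{j+1}$ and $m'_{j+1}$. The event defining $p_{j+1}$ is the intersection of two conditionally independent events. They have the same conditional probability $P$, and $\mathbb E[P]=p_j$. Hence $p_{j+1}=\mathbb E[P^2]\ge p_j^2$, and the claim follows by induction. ∎

**Lemma 6 (Hoeffding's Inequality [15]).** *If $\xi$ is a sum of at most $k$ independent centered random variables, each confined to an interval of length $b$, then $\mathbb P(|\xi|\ge t)\le2e^{-2t^2/(kb^2)}$ for all $t>0$.*
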